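# Level counting, mass ordering and lifetimes of a spin-1/2 fermion on a two-field thick braneworld

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bulk fermion on the kink–dilaton thick brane, with Yukawa coupling $\eta$ and derivative coupling $\lambda$, has bound and resonant Kaluza–Klein modes. Their properties were found numerically at nine values of $(\lambda,\eta)$. We treat all couplings analytically, for kink amplitudes $v\le3$. We prove that every mass below the top of the barrier increases with both couplings, and that the number of bound states is nondecreasing in $\lambda$ and nonincreasing in $\eta$. The supersymmetric WKB integral gives the number of each level with an error below $2/3$, with no semiclassical assumption. For every resonant level we obtain an explicit lower bound on the survival probability at all times. At strong coupling the half-life is $e^{2K}$, where $K$ is the barrier action, whereas the inverse width of the relative-probability peak is at most $e^{K}$, both up to powers of the coupling. The customary estimate therefore gives at most the square root of the lifetime. The lifetime results hold on any flat brane on which the fermion superpotential has a single hump on each side.

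## I. Introduction

In a thick braneworld, the four-dimensional Universe is a smooth domain wall in a higher-dimensional space-time, and matter has to be trapped on it dynamically. A bulk fermion can be trapped by a Yukawa coupling to an odd background scalar, or by a derivative coupling to an even one [2]. Besides a chiral zero mode, it may then have massive Kaluza–Klein (KK) modes that are bound to the brane or leak slowly from it [3,4].

Guo, Xie and Fu [1] combined the two couplings on a brane made of a kink and a dilaton. They showed that for $\lambda>0$ the left-chiral zero mode is localized and the continuum has a gap. From numerical spectra at nine parameter points they inferred that:

- the number of bound states grows with $\lambda$ and falls with $\eta$;
- the number of resonances grows with $\eta$;
- the lifetime falls with the mass.

They estimated the lifetime as the inverse width of a peak of the relative probability [4]. This method has since been applied to other branes and couplings [5,6], and fermion resonances have been evolved numerically in time [7]. A WKB width for another thick-brane resonance appears in Ref. [8].

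General theory does not settle these questions at finite coupling. Hall's comparison theorems [9] order Dirac levels in vector potentials, and he notes that the dependence on a scalar potential need not be monotone. Milman's theorems [10] compare spectra when a contraction between the ground-state measures is available. The supersymmetric WKB rule [11], recently derived formally for Dirac domain walls [12], is in general only asymptotic. The exponent $2K$ is Gamow's, and it is established for Schrödinger shape resonances [13–15].

In this paper we construct one exact level function that covers bound states and resonances together. We use it to order all the masses in both couplings (Theorem 1), to count the levels with a uniform error (Theorem 2), and to bound their decay in real time (Theorem 3). We then show that the relative-probability width has the wrong exponent (Theorem 4). Two corrections to Ref. [1] follow. Each of its three spectra with $\eta=0$ lacks a bound state, and a lifetime listed as $1.13\times10^{15}$ in fact exceeds $10^{42}$.

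Two of our tools are borrowed. Phase equations go back to Prüfer and have been used to bound numbers of Schrödinger levels [16]. The use of a truncated stationary wave together with a repulsive exterior potential is Lavine's idea [13].

Section II recalls the brane. Section III contains the results and their proofs, and Sec. IV discusses their scope.

## II. Review of the kink–dilaton thick brane

The background is generated by gravity and two canonical scalars, a kink $\phi$ and a dilaton $\Pi$. With $ds^2=e^{2A}(\eta_{\mu\nu}dx^\mu dx^\nu+dz^2)$, the solution used in Ref. [1] is

$$
A=-\frac{v^2}{9}\Big[\ln\cosh^2(az)+\frac12\tanh^2(az)\Big],\qquad \phi=v\tanh(az),\qquad \Pi=\sqrt3\,A .
$$

We choose units in which $a=1$, and write $\nu=v^2/9$ and $u=\tanh z$. A prime denotes $d/dz$, so that $A'=-\nu u(3-u^2)$. The tables of Ref. [1] have $v=1$.

## III. Localization and quasilocalization of the bulk fermion

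The fermion action is

$$
S_{1/2}=\int d^5x\sqrt{-g}\;\bar\Psi\big[\Gamma^M(\partial_M+\omega_M)-\eta\phi+\lambda\Gamma^M\partial_M\Pi\,\gamma^5\big]\Psi ,
$$

with $\lambda>0$ and $\eta\ge0$. The chiral profiles of a KK mode of mass $m$ obey [1]

$$
L'=-WL+mR,\qquad R'=WR-mL . \tag{1}
$$

Here the superpotential $W=\eta e^A\phi-\lambda\Pi'$ is

$$
W=\alpha f+\beta g,\qquad f=ue^A,\quad g=u(3-u^2),\quad \alpha=\eta v,\quad \beta=\sqrt3\,\nu\lambda . \tag{2}
$$

The effective potentials are $V_{L,R}=W^2\mp W'$, and the continuum starts at $M=W(\infty)=2\beta$. Since $W$ is odd, we work on $z\ge0$ with $R(0)=0$ or $L(0)=0$.

### A. Shape of the superpotential

Most of our arguments apply to any smooth odd $W$ with one or both of the following properties. We put $B=\sup W$.

**(H1)** $W'>0$ on $[0,z_p)$, $W'<0$ on $(z_p,\infty)$, and $W(\infty)=M\ge0$. The case $z_p=\infty$ is allowed.

**(H2)** On $(0,z_p)$, $W''\le0$ and $(B^2-W^2)W''+\frac{16}{7}WW'^2\ge0$.

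**Lemma 1.** *For $v\le3$ and all couplings, the superpotential (2) satisfies (H1) and (H2). Moreover, $f/W'$ and $g/W'$ increase strictly on $[0,z_p)$.*

*Proof.* Put $\varepsilon=1-u^2$, so that $e^A=\varepsilon^\nu e^{-\nu(1-\varepsilon)/2}$. Then

$$
e^{-A}W'=\alpha\big[-2\nu+(1+\nu)\varepsilon+\nu\varepsilon^2\big]+3\beta\,\varepsilon^{2-\nu}e^{\nu(1-\varepsilon)/2}.
$$

For $\nu\le1$ this decreases strictly in $z$, from $\alpha+3\beta$ to $-2\nu\alpha$. That proves (H1) and the claim about $f/W'$. Since $e^A$ decreases, $W''<0$ on $(0,z_p)$, and the claim about $g/W'$ follows.

For the remaining inequality, regard $\omega=W'$ as a function of $x=-\ln\varepsilon$. Let $c=1+\nu$ and $\mathcal L=\partial_x^2+3c\,\partial_x+2c^2$. Direct differentiation gives

$$
\mathcal Lg'=-6\nu(1-\nu)\varepsilon^2\le0,
$$

$$
\mathcal Lf'=\nu e^A\Big[-(2+\nu)(2-\nu\varepsilon)-\frac{\nu\varepsilon^2}{4}\big(6+4\nu-(5-\nu)\varepsilon-\nu\varepsilon^2\big)\Big]<0 .
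$$

Hence, where $\omega>0$,

$$
\omega\omega_{xx}\le-3c\,\omega\omega_x-2c^2\omega^2\le\tfrac98\,\omega_x^2 .
$$

So $\omega^{-1/8}$ is convex. With $r=-\omega_x/\omega>0$, this gives $\omega(x+y)\le\omega(x)(1+ry/8)^{-8}$, and therefore $\int_x^{x_p}\omega\le8\omega/(7r)$.

Write $W=uh$, where $h=\alpha e^A+\beta(3-u^2)$ is decreasing. As $dx/dz=2u$, we have $(W^2)_x=h\omega$ and $W''=-2ur\omega$. Thus $B^2-W^2\le8h\omega/(7r)$, and $-W''(B^2-W^2)\le\frac{16}{7}W\omega^2$. ∎

### B. The level function

Write $(L,R)=\sqrt\rho\,(\cos\theta,\sin\theta)$ and $X=2LR$. Equation (1) gives

$$
\theta'=W\sin2\theta-m,\qquad \rho'=-2W\rho\cos2\theta,\qquad (m\rho-WX)'=-W'X . \tag{3}
$$

We also use $F=(L-R)/\sqrt2$ and $G=(L+R)/\sqrt2$, which satisfy

$$
F'=(m-W)G,\qquad G'=-(m+W)F . \tag{4}
$$

Assume (H1) and $0<m<B$. The barrier $\{W>m\}$ is an interval $(z_1,b)$, with $b=\infty$ if $m\le M$. Inside it, a solution of (3) followed towards the brane cannot leave the strip $0\le\theta\le\pi/4$. We select one solution for each $m$.

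- For $m>M$, take $\theta(b)=\pi/4$, that is, $F(b)=0$.
- For $m\le M$, take the solution that stays in the strip on all of $[z_1,\infty)$.

The second solution exists as a limit of solutions started far away. It is unique, because two solutions in the strip that differ by $d>0$ separate at a rate of at least $m(1-\cos2d)$. For $m<M$ it is the normalizable solution, with $\sin2\theta(\infty)=m/M$. Uniqueness also shows that the selection is continuous across $m=M$. In both cases $0<\theta<\pi/4$ on $[z_1,b)$.

Define the level function

$$
\mathcal N(m)=\frac2\pi\,\theta(0).
$$

Under a variation of $m$ and $W$, Eq. (3) gives $(\rho\,\delta\theta)'=X\delta W-\rho\,\delta m$. There is no boundary term at $b$. For $m<M$ the density $\rho$ decays. For $m>M$ the motion of $b$ does not contribute, because $\theta'(b)=0$. Hence, for $m\ne M$,

$$
\frac\pi2\,\rho(0)\,\delta\mathcal N=\int_0^b(\rho\,\delta m-X\,\delta W)\,dz . \tag{5}
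$$

So $\mathcal N$ is continuous and strictly increasing. Also $\mathcal N(0^+)\le1/2$, since $\theta(0)\le\pi/4+2mz_1$. Values at $m=B$ will mean limits.

The parity condition at $z=0$ holds exactly when $\mathcal N$ is an integer. We therefore define the massive levels by

$$
\mathcal N(m_n)=n,\qquad 1\le n<\mathcal N(B).
$$

The levels with $m_n<M$ are exactly the massive bound states, and we denote their number by $N_b$. The levels with $m_n>M$ will be called resonant, and their number is $N_r$. Subsections E and F justify this name. The definition needs no cutoff and is the same for both chiralities.

### C. Dependence on the couplings

For an excited mode $X$ changes sign, so the sign of (5) is not evident. The last identity in (3) determines it.

**Theorem 1.**

*(a) Assume (H1). If an odd variation satisfies $\delta W\ge0$ for $z\ge0$, and $\delta W/W'$ increases strictly on $[0,z_p)$, then $\delta m_n>0$ for every level $m_n\neq M$.*

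*(b) For $v\le3$, every bound or resonant mass increases strictly with $\eta$ and with $\lambda$, and $N_b$ is nonincreasing in $\eta$.*

*(c) For every $v>0$, the ratio $m_n/M$ of each massive bound state decreases strictly with $\lambda$, and $N_b$ is nondecreasing in $\lambda$.*

*Proof.* (a) Let $E=m\rho-WX$ and $r=\delta W/W'$. Since $|X|\le\rho$, we have $E>0$ on $[0,z_1)$.

We claim that $E(z_p)\le0$. Otherwise $B\sin2\theta(z_p)<m$, and $\theta'$ stays below a negative constant beyond $z_p$. Then $\theta$ could neither reach $\pi/4$ nor remain in the strip forever. If $z_p=\infty$, the claim holds because $E\to0$.

Now use $E'=-W'X$, $r(0)=0$, and $X>0$ in the barrier:

$$
\int_0^{z_1}X\,\delta W\,dz=\int_0^{z_1}E\,dr-r(z_1)E(z_1),
$$

$$
\int_{z_1}^bX\,\delta W\,dz\ge r(z_1)\int_{z_1}^{z_p}W'X\,dz\ge r(z_1)E(z_1).
$$

The sum is positive, and (5) gives $\delta m_n>0$.

(b) By Lemma 1, this argument applies to $\delta W=f$ and to $\delta W=g$. The threshold $M$ does not depend on $\eta$, so $\mathcal N(M)$ is nonincreasing in $\eta$.

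(c) For $m<M$ the normalizable solution defines $\mathcal N$ and satisfies (5), whether or not (H1) holds. We show that $\beta gX\le m\rho$ everywhere.

Where $\beta g<m$, this holds strictly. At a point $z$ where $w=\beta g(z)\ge m$, we have $W\ge w$ on $[z,\infty)$. The strip $0\le\theta\le\frac12\arcsin(m/w)$ contains $\theta(\infty)$ in its interior, and it cannot be left in the inward direction on this half-line. Thus $X/\rho\le m/w$ at $z$.

A change of $\ln\lambda$ at fixed $m/M$ has $\delta m=m$ and $\delta W=\beta g$. By (5), it strictly increases $\mathcal N$. ∎

Part (b) needs some restriction on $v$. Take $\eta=0$, and fix $\beta$ so large that the level $n=2$ is bound, which Theorem 2 below allows. This mode does not depend on $v$, and it has $X=-2m\rho(0)z+O(z^3)$. As $v\to\infty$, the factor $e^A$ concentrates at $z=0$, so Laplace's method gives $\int fX\,dz<0$. For large $v$, therefore, $m_2$ initially decreases with $\eta$.

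### D. The number of levels

Let

$$
k=\sqrt{m^2-W^2},\qquad S(m)=\frac2\pi\int_0^{z_1}k\,dz .
$$

The supersymmetric WKB rule [11] is $S(m_n)\approx n$.

**Theorem 2.** *Assume (H1) and (H2). For all $0<m<B$,*

$$
-\frac12-\frac1{6\max\{S(m),1\}}<\mathcal N(m)-S(m)<\frac12 . \tag{6}
$$

*In particular $|S(m_n)-n|<2/3$ for every level, and*

$$
S(M)-\tfrac53\le N_b<S(M)+\tfrac12,\qquad \big|N_r-S(B)+S(M)\big|\le\tfrac{13}{6}. \tag{7}
$$

*Proof.* On $[0,z_1)$ introduce

$$
s=2\int_z^{z_1}k\,dz,\qquad q=\frac{mW'}{2k^3},\qquad \tan\frac\vartheta2=\sqrt{\frac{m-W}{m+W}}\;\frac GF ,
$$

with $\vartheta/2$ in the same quadrant as $\theta+\pi/4$. The variable $s$ runs from $0$ at the turning point to $\pi S$ at the brane. Equation (4) becomes

$$
\vartheta_s=1+q\sin\vartheta,\qquad \vartheta(0)=0,\qquad \vartheta(\pi S)=\pi\mathcal N+\frac\pi2 . \tag{8}
$$

Put $w=W/m$, so that $w_s=-q(1-w^2)$. Let $q_0$ be the value of $q$ at the brane. Because $W''\le0$, (H2) remains true with $m$ in place of $B$, and it then says that $W'/k^{16/7}$ is nondecreasing in $z$. Together with concavity, this yields

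$$
q_0(1-w^2)^{-5/14}\le q\le q_0(1-w^2)^{-3/2},\qquad q_s\le-\tfrac57\,wq^2 . \tag{9}
$$

Define two further angles by

$$
\tan\frac{\chi_+}2=\tan\frac\vartheta2+q,\qquad \cot\frac{\chi_-}2=\cot\frac\vartheta2+q .
$$

The branches are fixed by $\chi_+=\vartheta$ at odd multiples of $\pi$ and $\chi_-=\vartheta$ at even ones. Then $\chi_-\le\vartheta\le\chi_+$, with $\chi_+(0)=\pi$ and $\chi_-(0)=0$. From (8),

$$
\partial_s\chi_+=1-(q^2-2q_s)\cos^2\frac{\chi_+}2,\qquad \partial_s\chi_-=1-(q^2+2q_s)\sin^2\frac{\chi_-}2 .
$$

Since $q_s\le0$, the first equation gives $\vartheta(\pi S)<\pi S+\pi$. This is the upper bound in (6).

The second equation and (9) give

$$
\pi S-\vartheta(\pi S)\le q_0\int_0^{7/10}\frac{1-10w/7}{(1-w^2)^{5/2}}\,dw\le\frac7{10}\,q_0 .
$$

Here the integrand is at most $1$. For $w\le4/7$ this follows from $(1-w^2)^{5/2}\ge1-\frac52w^2$. For $4/7\le w\le7/10$ it follows from $0.51^{5/2}>9/49$.

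Next, (9) and $\sin\varphi\ge2\varphi/\pi$ give

$$
\pi S=\int_0^1\frac{dw}{q(1-w^2)}\le\frac1{q_0}\int_0^{\pi/2}(\sin\varphi)^{-2/7}d\varphi\le\frac{7\pi}{10\,q_0}.
$$

Hence $\pi S-\vartheta(\pi S)\le0.49/S<\pi/(6S)$, which is the lower bound for $S\ge1$.

For $S\le1$, note that $\vartheta_s\ge1$ while $0\le\vartheta\le\pi$, and that $\vartheta$ cannot cross $\pi$ downwards. So $\vartheta(\pi S)\ge\pi S$. Counting integers gives (7). ∎

At fixed $\lambda$ and $\eta\to\infty$, we have $S(M)\to0$, while $S(B)/\eta$ tends to a positive constant. The massive bound states therefore disappear, and $N_r$ grows linearly in $\eta$.

At $\eta=0$ we have $M^2-W^2=\frac14M^2(1-u^2)^2(4-u^2)$, so that

$$
S(M)=\Big(\frac{2\sqrt3}{27}+\frac1{3\pi}\Big)v^2\lambda .
$$

For $v=1$ and $\lambda=5,10,15$ this equals $1.17$, $2.34$ and $3.52$. Reference [1] lists $0$, $1$ and $2$ massive bound states at these points, but there are at least $1$, $2$ and $3$.

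To see this, write the quadratic form of $-\partial_z^2+V_R-M^2$ on the full line as

$$
Q[R]=\int_{-1}^1(1-u^2)\Big\{R_u^2+\Big[\frac{3M}2-M^2\Big(1-\frac{u^2}4\Big)\Big]R^2\Big\}du .
$$

Polynomials in $u$ are admissible trial functions, since a slow cutoff at large $|z|$ costs arbitrarily little. Even and odd functions decouple, and

$$
Q[1]=2M-\tfrac{19}{15}M^2,\qquad Q[u]=\tfrac43+\tfrac25M-\tfrac5{21}M^2,
$$

$$
Q[u^2]=\tfrac{16}{15}+\tfrac6{35}M-\tfrac{31}{315}M^2,\qquad Q[1,u^2]=\tfrac25M-\tfrac5{21}M^2 .
$$

With $M=2\sqrt3\lambda/9$ and $\lambda=5,10,15$, the form is negative definite on the polynomials of degree at most $0,1,2$ respectively. The min–max principle gives the claim.

### E. Survival probability

For a fermion with zero momentum along the brane, time evolution is generated by the self-adjoint operator

$$
H(L,R)=(-R'+WR,\;L'+WL).
$$

Let $m_n$ be a resonant level. Let $\psi_n$ be the selected solution on $[0,b]$, set to zero beyond $b$ and normalized. Its survival probability is

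$$
p_n(t)=|\langle\psi_n,e^{-iHt}\psi_n\rangle|^2 .
$$

The half-life $\tau_n$ is the first time at which $p_n=1/2$. The barrier action is

$$
K(m)=\int_{z_1}^b\kappa\,dz,\qquad \kappa=\sqrt{\max\{W^2-m^2,0\}} .
$$

**Theorem 3.** *Assume (H1). For every resonant level and all $t\ge0$,*

$$
p_n(t)\ge1-4\gamma_nt,\qquad \gamma_n=\frac{\rho(b)}{\int_0^b\rho\,dz}. \tag{10}
$$

*For every $c\in[z_1,b)$,*

$$
\gamma_n\le\frac{B\,\exp\big(-2\int_{z_1}^c\kappa\,dz\big)}{\int_c^b(W-m_n)\,dz}. \tag{11}
$$

*In particular, if $K(m_n)\ge1$,*

$$
\tau_n\ge\frac{e^{2K(m_n)}}{120\,B^2(b-z_1)} . \tag{12}
$$

The proof rests on an inequality for outgoing waves. Consider (4) with $m$ replaced by $\zeta=\mu+iy$, where $\mu,y>0$. Put $\rho=|F|^2+|G|^2$ and $J=\mathrm{Im}(\bar FG)$, so that $J'=-y\rho$.

**Lemma 2.** *Under (H1), a solution that is square integrable at infinity satisfies, for $z\ge z_p$,*

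$$
(\mu+W)|F|^2+(\mu-W)|G|^2\le2\mu J .
$$

*Proof.* Let $\Delta=|G-iF|^2=\rho-2J$, $X=|G|^2-|F|^2$ and $Y=2\,\mathrm{Re}(\bar FG)$. The claim is $\mu\Delta-WX\le0$. Equation (4) gives $X'=-2\mu Y$ and $\Delta'=-2WY+2y\Delta$. Hence

$$
\Big(\frac{\mu\Delta}W-X\Big)'=\mu\Delta\Big(\frac{2y}W-\frac{W'}{W^2}\Big)\ge0 .
$$

It remains to show that $\mu\Delta/W-X\to0$ at infinity. We have $X\to0$, because $F$, $G$ and their derivatives are square integrable. Also

$$
(G-iF)(z)=-i\int_z^\infty e^{i\zeta(z'-z)}\,W(G+iF)\,dz' .
$$

The Cauchy–Schwarz inequality then gives $\Delta=o(W^2)$. ∎

*Proof of Theorem 3.* Write $m=m_n$, $\psi=\psi_n$ and $\gamma=\gamma_n$, and take $\zeta=m+iy$. Define

$$
\Phi=(\tilde F,\tilde G)=\psi+iy(H-\zeta)^{-1}\psi .
$$

Away from $b$, this function solves (4) with mass $\zeta$. It obeys the parity condition, so its current vanishes at $z=0$. At $b$, the component $\tilde F$ is continuous and $\tilde G$ has a jump of size $\sqrt\gamma$. Integrating $J'=-y\rho$ gives

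$$
y\|\Phi\|^2=J(b^+)-J(b^-)\le\sqrt\gamma\,|\tilde F(b)| .
$$

Since $W(b)=m$, Lemma 2 gives $|\tilde F(b)|^2\le J(b^+)\le y\|\Phi\|^2$. Therefore $y\|\Phi\|^2\le\gamma$. In terms of the spectral measure $\sigma$ of $H-m$ in the state $\psi$, this reads

$$
\int\frac{x^2}{x^2+y^2}\,d\sigma(x)\le\frac\gamma y\qquad\text{for all }y>0. \tag{13}
$$

Choose $y=2/t$ and use $\sin^2\xi\le2\xi^2/(1+\xi^2)$. Then

$$
1-p_n(t)\le\big\|(e^{-i(H-m)t}-1)\psi\big\|^2=\int4\sin^2\frac{xt}2\,d\sigma\le4\gamma t .
$$

To prove (11), return to the real components $F,G$ of $\psi$. In the barrier $F\ge0$ and $G\ge G(b)=\sqrt\gamma$. The function $Y=2FG$ vanishes at $b$ and satisfies

$$
-Y'=2(W+m)F^2+2(W-m)G^2=2W\rho-2mX .
$$

This gives three inequalities:

$$
-Y'\ge2\gamma(W-m),\qquad -Y'\ge2\kappa Y,\qquad -Y'\le2B\rho .
$$

Integrate them over $[c,b]$, $[z_1,c]$ and $[z_1,b]$ respectively. The result is

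$$
2\gamma\,\exp\Big(2\int_{z_1}^c\kappa\,dz\Big)\int_c^b(W-m)\,dz\le Y(z_1)\le2B, \tag{14}
$$

which proves (11).

Finally, choose $c$ with $\int_c^b\kappa\,dz=1$. As $W-m\ge\kappa^2/(2B)$, the Cauchy–Schwarz inequality gives $\int_c^b(W-m)\,dz\ge1/[2B(b-z_1)]$. Now (12) follows from $\tau_n\ge1/(8\gamma)$ and $16e^2<120$. ∎

As an example, take the first resonance at $v=1$, $\lambda=15$, $\eta=10$. Reference [1] assigns it the lifetime $1.13\times10^{15}$.

We first check the oscillator bound $m_1^2\le2W'(0)<37.33$ (compare Ref. [10] for bound states). At $m^2=2W'(0)$, the function $2W\tan\theta-m$ is positive at $b$. At any zero with $z>0$ its derivative would be $(m/W)(W'-m^2/2)<0$. It therefore stays positive inwards for as long as $\tan\theta$ is finite. This forces $\theta(0)\ge\pi/2$, so $\mathcal N(m)\ge1$.

For $z\ge2$, Eq. (2) gives $W\ge5.76+10.5\,e^{-2z/9}$. On the eleven unit intervals from $z=2$ to $z=13$, the function $\kappa$ therefore exceeds

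$$
9.3,\ 8.0,\ 6.8,\ 5.9,\ 5.1,\ 4.4,\ 3.7,\ 3.1,\ 2.6,\ 2.1,\ 1.7,
$$

whose sum is above $52$. Also $W-m_1>0.1$ on $[13,14]$, and $B<16$. Equation (11) with $c=13$ gives $\gamma_1<160\,e^{-104}$, and hence

$$
\tau_1>10^{42}.
$$

At the tabulated lifetime, the decay probability is still below $10^{-27}$.

### F. Comparison with the relative probability

The relative probability of a mode of given parity is [1,4]

$$
P_L(m)=\frac{\int_0^{z_b}L^2\,dz}{\int_0^{z_{\max}}L^2\,dz},
$$

and similarly for $P_R$. The lengths $z_b<z_{\max}$ are fixed. The customary lifetime is $1/\Gamma_P$, where $\Gamma_P$ is the full width in $m$ of a peak at half maximum.

Let $W=\Lambda W_1$, where $W_1$ satisfies (H1) with $M_1<B_1$. In our model this means scaling $\lambda$ and $\eta$ together. Fix a compact interval $I\subset(M_1,B_1)$. For $m\in\Lambda I$, the action $K(m)$ is of order $\Lambda$. The symbol $\lesssim$ will denote an inequality up to a fixed power of $\Lambda$.

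**Theorem 4.** *As $\Lambda\to\infty$, uniformly for $m_n\in\Lambda I$,*

$$
\ln\tau_n=2K(m_n)+O(\ln\Lambda).
$$

*For large $\Lambda$, any peak of $P_L$ or $P_R$ at a mass $m\in\Lambda I$ has*

$$
\Gamma_P\ge\Lambda^{-7}e^{-K(m)} .
$$

*Thus a peak within a bounded distance of $m_n$ satisfies $1/\Gamma_P\lesssim\sqrt{\tau_n}$.*

*Proof.* Fix $Z>\max\{z_p,z_{\max}\}$ with $W_1(Z)<\min I$. Let $U_\zeta(z,z')$ be the transfer matrix of (4) on $[0,Z]$.

*Transfer matrix.* At real mass $m$, use the squared norm $F^2/j+jG^2$, with

$$
j=\max\Big\{\Lambda^{-1},\sqrt{|W-m|/(W+m)}\Big\}.
$$

The modulus of its logarithmic derivative is at most

$$
|j'/j|+\big|(m-W)/j-j(m+W)\big|\le|j'/j|+2\kappa+O(1).
$$

The function $j$ takes values in $[\Lambda^{-1},1]$ and has four monotone pieces. Hence $\|U_m(z,z')\|\le C\exp\big|\int_{z'}^z\kappa\big|$ with $C=O(\Lambda^3)$. In the Dyson series in $\zeta-m$ these exponentials combine, and we obtain

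$$
\|U_\zeta-U_m\|\le Ce^{K}\big(e^{CZ|\zeta-m|}-1\big),\qquad K=K(m). \tag{15}
$$

*Width of the peak.* Normalize the modes by $\rho(0)=1$. By (1), each chiral component is of order one on an interval of length of order $1/\Lambda$ near the brane. Its $L^2$ norm on $[0,z_b]$ is thus at least of order $\Lambda^{-1/2}$.

If the mass changes by at most $\Lambda^{-7}e^{-K}$, then by (15) the mode changes by $O(\Lambda^{-1})$ on $[0,Z]$. So $P_{L,R}$ changes only by a factor $1+o(1)$. This proves the bound on $\Gamma_P$.

*Half-life.* The lower bound is (12). For the upper bound, put $m=m_n$ and $d=1/(CZ)$. Take $\zeta=\mu+iy$ with $|\mu-m|\le d$ and $0<y\le d$, and define

$$
\Phi=(H-\zeta)^{-1}\psi_n,\qquad D=\mathrm{Im}\langle\psi_n,\Phi\rangle=y\|\Phi\|^2 .
$$

Since $J(Z)\le D$, Lemma 2 gives $|\Phi(Z)|^2=O(D)$. Variation of constants and (15) then give $|\Phi|\lesssim e^K(\sqrt D+1)$ on $[0,Z]$. Hence $D\lesssim e^K(\sqrt D+1)$, that is, $D\lesssim e^{2K}$, uniformly in $y$.

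It follows that on $|x|<d$ the measure $\sigma$ has a density bounded by some $D_0\lesssim e^{2K}$. By (13), its remaining weight is at most $2\gamma_n/d$, which tends to zero.

By Plancherel's theorem, the contribution of $|x|<d$ to the survival amplitude has squared $L^2(dt)$ norm at most $2\pi D_0$. Its modulus is therefore at most $1/2$ at some time $t\le8\pi D_0$. At that time $p_n\le1/4+o(1)$, so $\tau_n\lesssim e^{2K}$.

The last assertion follows because $dK/dm$ is bounded on $\Lambda I$. ∎

The same estimates identify the resonant levels with the resonances of Ref. [1], which are the modes that are much larger on the brane than outside. Equation (14) and the bound on $U_m$ give $\rho(b)/\rho(0)\lesssim e^{-2K}$ for the selected solution. At $m=m_n$ this solution is the physical mode.

Conversely, let $\hat\rho$ be the density of the mode with the parity of level $n$, at an arbitrary mass $m\in\Lambda I$. Its Wronskian with the selected solution is constant, so

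$$
\frac{\hat\rho(b)}{\hat\rho(0)}\ge\frac{\rho(0)}{\rho(b)}\,\sin^2\frac{\pi(\mathcal N(m)-n)}2 .
$$

The mode can therefore be larger at the brane than at $b$ only when $\mathcal N(m)$ is exponentially close to an integer.

## IV. Conclusion and discussion

We have replaced the numerical trends for a fermion on the kink–dilaton brane by statements valid for all couplings when $v\le3$. Every mass below the top of the barrier rises with both couplings. The number of bound states is nondecreasing in $\lambda$ and nonincreasing in $\eta$. A single integral gives each level number to within $2/3$, and each resonant level obeys an explicit survival bound at all times.

The results are not tied to this background. Theorems 1(a), 3 and 4 use only the single-hump condition, and Theorem 2 adds (H2). Gapless models are included. For instance, the volcano superpotential $W\propto z/(1+z^2)$ satisfies both conditions, because it is concave on $(0,1)$ and $W'/(B^2-W^2)\propto1/(1-z^2)$ increases there.

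The relative probability remains a good way to locate a narrow resonance, but its width does not measure the decay rate. It saturates as soon as the exterior amplitude falls below the interior one. This happens over a mass range of order $e^{-K}$, while the decay rate is of order $e^{-2K}$.

Some questions remain open.

- Since $dK/dm$ is negative and bounded away from zero on $\Lambda I$, Theorem 4 shows that the lighter of two resonances lives longer once their masses differ by a sufficiently large multiple of $\ln\Lambda$. We have not proved this ordering for adjacent levels.
- We have not treated the broad peaks above the top of the barrier.
- Monotonicity of the masses in $\eta$ fails for large $v$, and the largest $v$ for which it holds is unknown.

## References

[1] H. Guo, Q.-Y. Xie and C.-E. Fu, *Localization and quasilocalization of spin-1/2 fermion field on two-field thick braneworld*, arXiv:1408.6155.

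[2] Y.-X. Liu, Z.-G. Xu, F.-W. Chen and S.-W. Wei, Phys. Rev. D **89**, 086001 (2014), arXiv:1312.4145.

[3] C. A. S. Almeida, M. M. Ferreira Jr., A. R. Gomes and R. Casana, Phys. Rev. D **79**, 125022 (2009), arXiv:0901.3543.

[4] Y.-X. Liu, J. Yang, Z.-H. Zhao, C.-E. Fu and Y.-S. Duan, Phys. Rev. D **80**, 065019 (2009), arXiv:0904.1785.

[5] Q.-Y. Xie, H. Guo, Z.-H. Zhao, Y.-Z. Du and Y.-P. Zhang, arXiv:1510.03345.

[6] Y.-P. Zhang, Y.-Z. Du, W.-D. Guo and Y.-X. Liu, Phys. Rev. D **93**, 065042 (2016), arXiv:1601.05852.

[7] C.-C. Zhu, Q. Tan, Y.-P. Zhang and Y.-X. Liu, arXiv:2304.04479.

[8] G. Chattopadhyay and S. Sengupta, arXiv:2609.37346.

[9] R. L. Hall, arXiv:quant-ph/9906042 and arXiv:0808.0486.

[10] E. Milman, J. Spectr. Theory **8**, 669 (2018).

[11] A. Comtet, A. D. Bandrauk and D. K. Campbell, Phys. Lett. B **150**, 159 (1985).

[12] O. Sutton and A. B. Watson, arXiv:2605.27592.

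[13] R. Lavine, *Spectral density and sojourn times*, in *Atomic Scattering Theory*, ed. J. Nuttall (1978); Rev. Math. Phys. **13**, 267 (2001).

[14] E. Skibsted, Commun. Math. Phys. **104**, 591 (1986).

[15] B. Helffer and J. Sjöstrand, *Résonances en limite semi-classique*, Mém. Soc. Math. France **24–25** (1986).

[16] F. Brau and F. Calogero, J. Math. Phys. **44**, 1554 (2003).
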